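\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\p}{\partial}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Automorphisms, symplectic leaves and simple modules of rational Cherednik algebras}
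\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rational Cherednik algebra at $t=0$, or in positive characteristic prime to $|W|$, has only finitely many simple modules up to twisting by Calogero-Moser flows. This gives a theorem of Kac-Weisfeiler type for every central character. For all finite Coxeter groups and for $G(m,1,n)$ the orbits of the flows over $\C$ are exactly the symplectic leaves, which extends the transitivity theorem of Berest and Wilson. This last statement fails for $G_{16}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $W$ be a finite reflection group acting on a vector space $\h$ over an algebraically closed field $k$. We assume that the characteristic $p \ge 0$ of $k$ does not divide $|W|$. If $t = 0$ or $p > 0$ then the rational Cherednik algebra $H = H_{t,\bc}(W,\h)$ is finite over its centre $Z$. Its simple modules are then those of the finite dimensional algebras $H_\chi = H/\m_\chi H$, where $\chi$ runs over the generalized Calogero-Moser space $X = \operatorname{Spec} Z$.

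Over $\C$, Brown and Gordon \cite{BG} proved that $H_\chi$ is constant along each symplectic leaf of $X$. Bellamy \cite{Be} deduced that $H_\chi$ is a matrix algebra over a cuspidal algebra for a parabolic subgroup. The isomorphisms of \cite{BG} come from integrating vector fields locally in the analytic topology. That construction does not produce symmetries of $H$, and it is not available in positive characteristic. Our purpose is to supply the symmetries. They play the part that the adjoint group plays for a modular enveloping algebra.

For $f \in k[\h]^W$ there is an automorphism of $H$ that fixes $k[\h] \rtimes W$ and sends $y \in \h$ to $y + \p_y f$. Elements of $k[\h^*]^W$ give automorphisms in the same way. Let $\G$ be the group that all these generate. We call a point of $X$ \textit{restricted} if $\h$ and $\h^*$ act nilpotently on its simple modules; there are finitely many such points. Put $q = 1$ if $t = 0$ and $q = p$ otherwise.

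\begin{thmA}
The group $\G$ has finitely many orbits on $X$. They are smooth, irreducible, locally closed and of even dimension. If the orbit of $\chi$ has dimension $2l$, then there are a parabolic subgroup $W_b$ of rank $\dim \h - l$ and a restricted point $\psi$ in the Calogero-Moser space of $W_b$ such that
\[
H_\chi \simeq \Mat_{\,q^l\,[W:W_b]}\big(H(W_b)_\psi\big).
\]
\end{thmA}

\begin{cor}
Up to twisting by $\G$, the algebra $H$ has finitely many simple modules. As a $W$-module, each simple $H_\chi$-module is the sum of $q^l$ copies of $\Ind_{W_b}^W M$, for a simple $H(W_b)_\psi$-module $M$. In particular $q^l\,[W:W_b]$ divides its dimension.
\end{cor}

\subsection{} When $k = \C$ the orbits can be compared with the symplectic leaves. An action is \textit{infinitely transitive} if it is transitive on $r$-tuples of distinct points for every $r$.

\begin{thmB}
Let $k = \C$ and $t = 0$, and let $\bc$ be arbitrary.
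\begin{enumerate}
\item For every complex reflection group, each leaf contains a dense orbit, and $\G$ is infinitely transitive on the dense orbit in $X$.
\item If $W$ is a product of finite Coxeter groups and groups $G(m,1,n)$, then the orbits are exactly the symplectic leaves.
\item If $W$ is an irreducible Coxeter group, then $\G$ is infinitely transitive on every leaf of positive dimension.
\item For $W = G_{16}$ and generic $\bc$, some smooth point of $X$ is fixed by $\G$.
\end{enumerate}
\end{thmB}

So for the groups in (2), any two points of a leaf are related by an automorphism of the whole algebra $H$ that is the identity on $W$. Their cuspidal modules are the simple modules that are isomorphic to all their twists by $\G$.

\subsection{} For $W = S_n$, $\h = \C^n$ and $\bc \neq 0$ the space $X$ is smooth, and transitivity is the theorem of Berest and Wilson \cite{BW}. It was improved to double transitivity in \cite{BEE} and to infinite transitivity in \cite{Ku}. Transitivity for the smooth spaces attached to $G(m,1,n)$ is proved in \cite{CEET}. These papers work with a description of $X$ by matrices, which is not available for general $W$. Automorphisms of Cherednik algebras of the above kind are considered in \cite{EG} and \cite{BEG}.

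Losev \cite{Lo} extended the results of \cite{Be} to symplectic reflection algebras over $\C$. In positive characteristic, Tikaradze \cite{Ti} proved a divisibility theorem of Kac-Weisfeiler type, and Bellamy and Martino \cite{BM} studied reduction to parabolic subgroups along $\h/W$. Our proof uses the isomorphism of Bezrukavnikov and Etingof \cite{BE}, and the dimension count in (\ref{prop:dim}) is modelled on the one that \cite{Be} uses for leaves.

We do not compute the characters of the modules $M$ in the corollary. We also do not decide exactly which of the remaining complex reflection groups satisfy the conclusion of Theorem B(2).

\section{The rational Cherednik algebra and its automorphisms}

\subsection{Definitions and notation}\label{sub:defns}
Let $\cS$ be the set of reflections in $W$. For $s \in \cS$ choose $\alpha_s \in \h^*$ and $\alpha_s^\vee \in \h$ such that $s(x) = x - x(\alpha_s^\vee)\alpha_s$ for all $x \in \h^*$. There is then a scalar $\epsilon_s$ with
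\begin{equation}\label{eq:refl}
y - s(y) = \epsilon_s\, \alpha_s(y)\, \alpha_s^\vee \qquad (y \in \h).
\end{equation}
Fix $t \in k$ and a conjugation invariant function $\bc : \cS \to k$. The algebra $H = H_{t,\bc}(W,\h)$ is the quotient of $T(\h \oplus \h^*) \rtimes W$ by the relations
\[
[x,x'] = [y,y'] = 0, \qquad [y,x] = t\,x(y) - \sum_{s \in \cS} \bc(s)\,\alpha_s(y)\,x(\alpha_s^\vee)\, s,
\]
for $x,x' \in \h^*$ and $y,y' \in \h$. The PBW theorem \cite{EG}, \cite{BC} says that $H = k[\h] \otimes kW \otimes k[\h^*]$. Induction on the degree of $g \in k[\h]$ gives
\begin{equation}\label{eq:comm}
[y,g] = t\,\p_y g - \sum_{s \in \cS} \bc(s)\,\alpha_s(y)\,\frac{g - s(g)}{\alpha_s}\, s.
\end{equation}
The algebra $H$ is also a rational Cherednik algebra for $(W,\h^*)$, so the roles of $\h$ and $\h^*$ may be exchanged in every statement below. It is graded, with $\deg \h^* = 1$, $\deg \h = -1$ and $\deg W = 0$.

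\subsection{The generalized Calogero-Moser space}\label{sub:centre}
From now on $t = 0$ or $p > 0$. By (\ref{eq:comm}) the subalgebras
\[
A = \{ f^q : f \in k[\h]^W \}, \qquad B = \{ g^q : g \in k[\h^*]^W \}
\]
are central. The PBW theorem shows that $H$, and hence $Z$, is a finite $A \otimes B$-module. We write $X = X(W,\h)$ for the variety of closed points of $\operatorname{Spec} Z$. The Frobenius map identifies the underlying spaces of $\operatorname{Spec} A$ and $\operatorname{Spec} B$ with $\h/W$ and $\h^*/W$. We obtain maps
\[
\pi_1 : X \to \h/W, \qquad \pi_2 : X \to \h^*/W, \qquad \Upsilon = (\pi_1,\pi_2).
\]
The map $\Upsilon$ is finite. In particular $\pi_2$ is finite on each fibre of $\pi_1$. The restricted points form the finite set $\Upsilon^{-1}(0)$. If $L$ is a simple $H_\chi$-module, then the joint eigenvalues of $\h$ on $L$ lie in the $W$-orbit $\pi_2(\chi)$.

\subsection{Parabolic subgroups}\label{sub:para}
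The stabilizer $W_b$ of a point $b \in \h$ is called a parabolic subgroup; it is again a reflection group. We call $\s = \h^{W_b}$ a \textit{flat} and put $d(b) = \dim \s$. The set $\{ b : d(b) \le l \}$ is the union of the flats of dimension at most $l$. The same notation is used in $\h^*$.

Let $\ft$ be the $W_b$-stable complement to $\s$; its dimension is the rank of $W_b$. We identify $\s^*$ with $(\h^*)^{W_b}$, the annihilator of $\ft$. Every subgroup of $W$ has fixed spaces of the same dimension in $\h$ and in $\h^*$. It follows that $W_b$ is also the stabilizer of a general point of $\s^*$.

Let $\bc'$ be the restriction of $\bc$ to $W_b$, and write $H(W_b) = H_{t,\bc'}(W_b,\ft)$. The relations give
\begin{equation}\label{eq:tensor}
H_{t,\bc'}(W_b,\h) = H(W_b) \otimes D_t(\s),
\end{equation}
where $D_t(\s)$ is a polynomial ring if $t = 0$ and a Weyl algebra otherwise. The centre of $D_t(\s)$ is generated by the $q$-th powers of the elements of $\s$ and $\s^*$. Each of its central fibres is $\Mat_{q^{l}}(k)$, where $l = \dim \s$.

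\subsection{The flows}\label{lem:flows}

\begin{lem}
For $f \in k[\h]^W$ there is an automorphism $\sigma_f$ of $H$ that fixes $\h^*$ and $W$ and satisfies $\sigma_f(y) = y + \p_y f$ for $y \in \h$. Moreover $\sigma_{f + f'} = \sigma_f \sigma_{f'}$.
\end{lem}

\begin{proof}
The map $y \mapsto \p_y f$ is $W$-equivariant and takes values in $k[\h]$. So we need only check that the elements $y + \p_y f$ commute. By (\ref{eq:refl}) and (\ref{eq:comm}),
\[
[y,\p_{y'} f] = t\,\p_y \p_{y'} f - \sum_{s \in \cS} \bc(s)\,\epsilon_s\,\alpha_s(y)\,\alpha_s(y')\,\frac{\p_{\alpha_s^\vee} f}{\alpha_s}\, s.
\]
This is symmetric in $y$ and $y'$, as required. The composition rule is clear, and it shows that $\sigma_f$ is invertible.
\end{proof}

Let $\G^+ = \G^+(W,\h)$ be the group of all $\sigma_f$. Define $\G^-$ in the same way from $k[\h^*]^W$, and let $\G$ be generated by $\G^+$ and $\G^-$. An element $\sigma \in \G$ acts on $X$ by $\chi \mapsto \chi \circ \sigma$, and on modules by twisting. It induces an isomorphism $H_{\chi \circ \sigma} \simeq H_\chi$ that is the identity on $W$. The group $\G^+$ preserves each fibre of $\pi_1$.

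\subsection{}\label{lem:orbits} Each finite dimensional subspace of $k[\h]^W$ or of $k[\h^*]^W$ gives a vector group that acts algebraically on $H$, and hence on $X$. The next lemma is the usual property of a group generated by connected algebraic groups; compare \cite[Section 1]{AFKKZ}.

\begin{lem}
Every orbit of $\G$, or of $\G^+$, on $X^r$ is irreducible, locally closed and smooth.
\end{lem}

\begin{proof}
The orbit of $\xi$ is the directed union of the sets $U_1 \cdots U_j \cdot \xi$, where the $U_i$ are vector groups as above. These sets are irreducible and constructible. Choose one whose closure $Y$ has maximal dimension. Then $Y$ contains all the others, so it is the closure of the orbit. The orbit contains a dense open subset of $Y$. Being homogeneous, it is open in $Y$ and smooth.
\end{proof}

\section{Completions and the fibres of $\pi_1$}

\subsection{} Fix $b \in \h$, and let $\s$ and $\ft$ be as in (\ref{sub:para}). Let $\m_b$ be the maximal ideal of $A$ at $Wb$ and $\hA$ the completion of $A$ there. Put $\hH = H \otimes_A \hA$. This algebra contains
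\[
k[\h] \otimes_A \hA = \prod_{v \in Wb} \hO_v,
\]
where $\hO_v$ is the complete local ring of $\h$ at $v$. Formula (\ref{eq:comm}) extends to this ring by $\hA$-linearity. Let $e_v$ be the unit of $\hO_v$ and put $e = e_b$. The $e_v$ are orthogonal idempotents with sum $1$, and $w e w^{-1} = e_{wb}$. Therefore
\begin{equation}\label{eq:matrix}
\hH \simeq \Mat_{[W:W_b]}(e \hH e).
\end{equation}
Apply the same construction to $H' = H_{t,\bc'}(W_b,\h)$ at the point $b$, giving $\hA'$ and $\hH'$. Both $\hA$ and $\hA'$ are identified with the ring of $q$-th powers in $\hO_b^{W_b}$.

\subsection{}\label{prop:BE} The following is a form of \cite[Theorem 3.2]{BE}; for positive characteristic see also \cite{BM}. We include a proof because we need this particular normalization.

\begin{prop}
There is an isomorphism of $\hA$-algebras $\hH' \to e \hH e$ with $x \mapsto xe$, $w \mapsto we$ and $y \mapsto eye$, for $x \in \h^*$, $w \in W_b$ and $y \in \h$.
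\end{prop}

\begin{proof}
Write $\bar y = eye$. The map $y \mapsto \bar y$ is $W_b$-equivariant. Since $ese = 0$ for $s \notin W_b$, we have
\[
[\bar y, xe] = t\,x(y)\,e - \sum_{s \in \cS \cap W_b} \bc(s)\,\alpha_s(y)\,x(\alpha_s^\vee)\, se.
\]
To obtain a homomorphism it remains to show that $u = [\bar y_1,\bar y_2]$ is zero. Formula (\ref{eq:comm}) with $g = e$ gives
\[
(1-e)\,y\,e = \sum_{s \notin W_b} \bc(s)\,\alpha_s(y)\,\alpha_s^{-1} s\, e, \qquad
e\,y\,(1-e) = \sum_{s \notin W_b} \bc(s)\,\alpha_s(y)\, e\,\alpha_s^{-1} s.
\]
These expressions make sense because $\alpha_s$ is a unit at $b$ and at $sb$. Since $e[y_1,y_2]e = 0$, we get
\[
u = - \sum_{s,s' \notin W_b} \bc(s)\,\bc(s')\,\big(\alpha_s(y_1)\alpha_{s'}(y_2) - \alpha_s(y_2)\alpha_{s'}(y_1)\big)\; e\,\alpha_s^{-1} s\,\alpha_{s'}^{-1} s'\, e.
\]
Thus $u = \sum_{w \in W_b} u_w w$ with $u_w \in \hO_b$. The coefficient $u_1$ comes from the terms with $s' = s^{-1}$. These vanish, because $\alpha_{s^{-1}}$ is proportional to $\alpha_s$. Next, by (\ref{eq:refl}),
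\[
[\bar y_1,[\bar y_2, xe]] = - \sum_{s \in \cS \cap W_b} \bc(s)\,\epsilon_s\,\alpha_s(y_1)\,\alpha_s(y_2)\,x(\alpha_s^\vee)\;\overline{\alpha_s^\vee}\, s,
\]
which is symmetric in $y_1$ and $y_2$. The Jacobi identity gives $[u,xe] = 0$. This says that $u_w \cdot (w(x) - x) = 0$ for all $w$ and $x$. Since $\hO_b$ is a domain, $u_w = 0$ for $w \neq 1$. Hence $u = 0$.

Now filter both algebras by degree in $\h$. By the PBW theorem the associated graded map is the identity of $(\hO_b \otimes k[\h^*]) \rtimes W_b$. So the homomorphism is bijective.
\end{proof}

\subsection{}\label{cor:fibre} Let $X_b^0$ be the fibre of $\pi_1 : X(W_b,\ft) \to \ft/W_b$ over $0$, and put $l = \dim \s$.

\begin{cor}
Up to a Frobenius twist of $\s^*$, there is an isomorphism of varieties $\pi_1^{-1}(b) \simeq \s^* \times X_b^0$ with the following properties.
\begin{enumerate}
\item If $\chi = (\lambda,\psi)$ then $H_\chi \simeq \Mat_{q^l[W:W_b]}(H(W_b)_\psi)$. The $H_\chi$-module corresponding to an $H(W_b)_\psi$-module $M$ is, as a $W$-module, the sum of $q^l$ copies of $\Ind_{W_b}^W M$.
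\item If $L$ is a simple $H_\chi$-module and $eze$ is nilpotent on $eL$ for every $z \in \ft$, then $\psi$ is restricted.
\item For $\mu \in \s^*$ and $\gamma \in \G^+(W_b,\ft)$, some element of $\G^+$ acts on $\pi_1^{-1}(b)$ by $(\lambda,\psi) \mapsto (\lambda + \mu, \psi \circ \gamma)$. It can be chosen to act trivially on any finite set of other fibres of $\pi_1$.
\end{enumerate}
\end{cor}

\begin{proof}
The centre $Z$ is the kernel of the $A$-linear map that takes commutators with a finite set of generators of $H$. Since $\hA$ is flat over $A$, the centre of $\hH$ is $Z \otimes_A \hA$. The same holds for $H'$ and its centre $Z'$. So (\ref{eq:matrix}) and Proposition \ref{prop:BE} give an isomorphism $Z \otimes_A \hA \simeq Z' \otimes_{A'} \hA'$. Reducing modulo $\m_b$ identifies the fibres over $b$ for $H$ and for $H'$. By (\ref{eq:tensor}) the second fibre is $\s^* \times X_b^0$.

The isomorphism in (1) now follows from (\ref{eq:tensor}) and (\ref{eq:matrix}). If $L$ corresponds to $M$ then $L = \bigoplus_{w \in W/W_b} w\,eL$ and $eL = M \otimes k^{q^l}$. Both $W_b$ and the elements $eze$, for $z \in \ft$, act on the factor $M$. This proves (1) and (2).

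For (3), write $\gamma = \sigma_{f_0}$ with $f_0 \in k[\ft]^{W_b}$, and put $f' = \mu + f_0 \in k[\h]^{W_b}$. The ring $k[\h]^W$ is dense in $\hO_b^{W_b}$. By the Chinese remainder theorem we can choose $f \in k[\h]^W$ that agrees with $f'$ to high order at $b$ and vanishes to high order at the other given points. Then $\p_y f \equiv \p_y f'$ modulo $\m_b \hO_b$. The automorphism $\sigma_f$ fixes $e$, and it acts on $e(H/\m_b H)e$ as $\sigma_{f'}$ does. So it has the required effect on $\pi_1^{-1}(b)$. By the same argument it is trivial on the other given fibres.
\end{proof}

\section{The orbits of the flows}

\subsection{}\label{prop:dim} Corollary \ref{cor:fibre} bounds the dimension of a $\G$-stable subvariety from below, and the finiteness of $\Upsilon$ bounds it from above. The two bounds agree.

\begin{prop}
Let $Y \subseteq X$ be closed, irreducible and $\G$-stable. Then $\dim Y = 2l$ for some integer $l$, and the following hold.
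\begin{enumerate}
\item For $i = 1,2$, the closure of $\pi_i(Y)$ is the image of a flat of dimension $l$.
\item If $d(b) = l$, then $Y \cap \pi_1^{-1}(b) = \s^* \times \Psi$ for a finite set $\Psi \subset X_b^0$. Each point of $\Psi$ is fixed by $\G^+(W_b,\ft)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $l_i$ be the largest value of $d \circ \pi_i$ on $Y$. It is attained on a dense open subset of $Y$, and $\dim \pi_i(Y) \le l_i$. By Corollary \ref{cor:fibre}(3), the general fibre of $\pi_1|_Y$ has dimension at least $l_1$. Since $\pi_2$ is finite on that fibre,
\[
l_1 \le \dim \pi_2(Y) \le l_2.
\]
By symmetry $l_2 \le \dim \pi_1(Y) \le l_1$. So these four numbers have a common value $l$. We get $\dim Y \ge 2l$ from the fibres of $\pi_1$, and $\dim Y \le 2l$ because $\Upsilon$ is finite. The closure of $\pi_i(Y)$ is irreducible of dimension $l$, and it lies in the image of the flats of dimension at most $l$. This proves (1).

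The closed set $Y \cap \pi_1^{-1}(b)$ is stable under translation by $\s^*$, so it has the form $\s^* \times \Psi$. It maps finitely to $\overline{\pi_2(Y)}$, so its dimension is at most $l$. If $d(b) = l$ this forces $\Psi$ to be finite. Finally, $\Psi$ is stable under $\G^+(W_b,\ft)$, and the orbits of this group are irreducible.
\end{proof}

\subsection{}\label{prop:restricted} A point of $X_b^0$ that is fixed by $\G^+(W_b,\ft)$ need not be restricted. To go further we follow a flow to infinity along $\s^*$ and look at the first order behaviour of the eigenvalues of $\h$.

\begin{prop}
In Proposition \ref{prop:dim}(2), every point of $\Psi$ is restricted.
\end{prop}

\begin{proof}
Let $L$ be a simple module at a point of $Y \cap \pi_1^{-1}(b)$, and let $z \in \ft$. By Corollary \ref{cor:fibre}(2) it suffices to show that $eze$ is nilpotent on $L$.

Choose $\lambda \in \s^*$ with stabilizer $W_b$. Choose $f \in k[\h]^W$ such that $\p_y f \equiv \lambda(y)$ modulo $\m_b \hO_b$ for all $y \in \h$. Then $\p_y f$ acts on $L$ by
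\[
\Lambda_y = \sum_{w \in W/W_b} (w\lambda)(y)\, e_{wb}.
\]
The points $w\lambda$ are distinct, so the joint eigenspaces of the $\Lambda_y$ are the spaces $e_{wb}L$.

For $a \in k^\times$, an element $y \in \h$ acts on the twist of $L$ by $\sigma_{f/a}$ as $y + a^{-1}\Lambda_y$. Hence $y \mapsto \Lambda_y + a y$ extends to an algebra homomorphism
\[
\rho_a : k[\h^*] \to \operatorname{End}(L).
\]
It depends polynomially on $a$, and so is also defined for $a = 0$. Let $F \subseteq \h^*$ be the union of the flats of dimension at most $l$. The twisted module lies over $Y$, and $F$ is a cone. So by Proposition \ref{prop:dim}(1) the joint eigenvalues of $\rho_a$ lie in $F$ for all $a \neq 0$.

The only flat in $F$ that contains $\lambda$ is $\s^*$. Choose $g_1 \in k[\h^*]$ that vanishes on the other flats in $F$ and has $g_1(\lambda) = 1$. The linear function $z$ vanishes on $\s^*$, so $g = z g_1$ vanishes on $F$. Thus $\rho_a(g)$ is nilpotent for $a \neq 0$, and $\rho_0(g) = 0$. Let $D$ be the value of $a^{-1}\rho_a(g)$ at $a = 0$. By specialization, $D$ is nilpotent and commutes with every $\Lambda_y$. Therefore it commutes with $e$, and $eDe$ is nilpotent. On the other hand $e\Lambda_z = 0$, so
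\[
e\,\rho_a(g)\,e = a \cdot e\, z\,\rho_a(g_1)\, e.
\]
Since $\rho_0(g_1)e = e$, this gives $eDe = eze$.
\end{proof}

\subsection{}\label{thm:A} We can now prove the first theorem of the introduction.

\begin{proof}[Proof of Theorem A and its corollary]
Let $O$ be an orbit. By Lemma \ref{lem:orbits} it is smooth, irreducible and locally closed. Propositions \ref{prop:dim} and \ref{prop:restricted} apply to its closure. So $\dim O = 2l$, and $\pi_1(O)$ contains a dense open subset of the image of a flat $\s$ of dimension $l$. For general $b \in \s$ we have $\h^{W_b} = \s$, and $O$ contains $\s^* \times \{\psi\}$ for some restricted point $\psi$ of $X(W_b,\ft)$. The algebra $H_\chi$ is constant along $O$, compatibly with $W$. Corollary \ref{cor:fibre}(1) therefore gives the stated descriptions of $H_\chi$ and of its simple modules.

Suppose that distinct orbits $O_1,\dots,O_r$ give the same flat $\s$. We may choose one point $b \in \s$ that is general for all of them. The resulting points $\psi_1,\dots,\psi_r$ are distinct, because the orbits are disjoint. So $r$ is at most the number of restricted points of $X(W_b,\ft)$. There are finitely many flats, and hence finitely many orbits. Since each $H_\chi$ has finitely many simple modules, $H$ has finitely many up to twisting.
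\end{proof}

\subsection{}\label{prop:multi} The flows move different fibres of $\pi_1$ independently. This leads to multiple transitivity.

\begin{prop}
Assume that $p = 0$. Let $O$ be an orbit of dimension $2l > 0$. Suppose that, whenever $d(b) = l$, the set $O \cap \pi_1^{-1}(b)$ is either empty or of the form $\s^* \times \{\psi\}$. Then $\G$ is infinitely transitive on $O$.
\end{prop}

\begin{proof}
Let $Y \subseteq O^r$ be the orbit of an $r$-tuple of distinct points. It is irreducible and maps onto each factor. So on a dense open subset of $Y$ all the coordinates $\chi_i$ satisfy $d(\pi_1 \chi_i) = d(\pi_2 \chi_i) = l$. Take a point of this subset and indices $i \neq j$.

We claim that, after applying an element of $\G^+$, we have $\pi_2(\chi_i) \neq \pi_2(\chi_j)$. Suppose first that $\pi_1(\chi_i) \neq \pi_1(\chi_j)$. By Corollary \ref{cor:fibre}(3) we can translate $\chi_i$ along $\s^*$ while fixing $\chi_j$. Since $\pi_2$ is finite on the set of translates, the claim follows. Otherwise $\chi_i = (\lambda,\psi)$ and $\chi_j = (\lambda + \nu,\psi)$ lie in the same fibre, with $\nu \neq 0$. If the claim failed, we would have $\pi_2(\mu,\psi) = \pi_2(\mu + \nu,\psi)$ for all $\mu \in \s^*$. As $p = 0$, this would give an infinite fibre of $\Upsilon$.

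Hence the points $\pi_2(\chi_i)$ are pairwise distinct on a dense open subset of $Y$. The first case of the claim, with $\h$ and $\h^*$ exchanged, then shows the same for the points $\pi_1(\chi_i)$. So the $\G^+$-orbit of a general point of $Y$ has dimension at least $rl$, and it lies in a fibre of $\pi_1^r$. Likewise its $\G^-$-orbit has dimension at least $rl$, and $\pi_1^r$ has finite fibres on that orbit. Thus $\dim \pi_1^r(Y) \ge rl$ and $\dim Y \ge 2rl$. It follows that $Y$ is open in the irreducible variety $O^r$. Any two such orbits meet, and so are equal.
\end{proof}

\section{Symplectic leaves and cuspidal points}

\subsection{}\label{sub:leaves} In this section $k = \C$ and $t = 0$. Then $Z$ is a domain, and the deformation in $t$ gives it a Poisson bracket of degree zero \cite{EG}. By \cite{BG} there are finitely many symplectic leaves. Each is a smooth, irreducible, locally closed subvariety, and its dimension is the rank of the bracket at any of its points. A point is \textit{cuspidal} if it is a leaf. The grading defines an action of $\C^*$ on $X$ that preserves each leaf. Its fixed points are the restricted points.

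For $f \in \C[\h]^W$, formula (\ref{eq:comm}) reads $[y,f] = t\,\p_y f$. So $a \mapsto \sigma_{af}$ is, up to sign, the Hamiltonian flow of $f$. In particular each leaf is a union of orbits.

The proof of Proposition \ref{prop:BE} is unchanged when $t$ is an indeterminate. As in \cite[Section 4]{Be}, it follows that the isomorphism of centres in (\ref{cor:fibre}) is Poisson. Therefore
\begin{equation}\label{eq:rank}
\text{the leaf through } (\lambda,\psi) \text{ has dimension } 2\dim \s \quad \Longleftrightarrow \quad \psi \text{ is cuspidal.}
\end{equation}

Suppose that $\h^W = 0$. We say that $W$ has \textit{property} (C) if, for every $\bc$, each restricted point fixed by $\G^+$ is cuspidal. This property passes to products.

\subsection{}\label{lem:degree} Our first criterion needs only one flow.

\begin{lem}
Suppose that $W$ contains a scalar of order $m$. Suppose also that there is a homogeneous $f \in \C[\h]^W$ of degree $m$ that does not vanish identically on any nonzero flat. Then $W$ has property \textup{(C)}.
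\end{lem}

\begin{proof}
Let $\psi$ be a restricted point on a leaf $\cL$ of dimension $2l > 0$. We show that $f|_{\cL}$ has nonzero differential at $\psi$, so that the flow of $f$ moves $\psi$.

The point $\psi$ is an isolated $\C^*$-fixed point of $\cL$, and the symplectic form is $\C^*$-invariant. So the complete local ring of $\cL$ at $\psi$ has homogeneous coordinates $z_1,\dots,z_l$ of positive degree and $z_1',\dots,z_l'$ of negative degree. The scalar of order $m$ acts trivially on $Z$, so all these degrees are multiples of $m$.

Setting the $z_i'$ to zero gives a graded homomorphism $Z \to \C[z_1,\dots,z_l]$. It kills the elements of $\C[\h^*]^W$ without constant term, since they have negative degree. As $\Upsilon$ is finite, $\C[z_1,\dots,z_l]$ is finite over the image of $\C[\h]^W$. This image therefore has dimension $l$. It is a quotient of the coordinate ring of $\overline{\pi_1(\cL)}$. By Proposition \ref{prop:dim}, $\overline{\pi_1(\cL)}$ is the image of a flat of dimension $l$. So the quotient map is an isomorphism, and $f$ has nonzero image in $\C[z_1,\dots,z_l]$. This image has degree $m$ and every $z_i$ has degree at least $m$. Hence it is a nonzero linear form.
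\end{proof}

\subsection{}\label{prop:C} A \textit{family} is the set of those $E \in \operatorname{Irr} W$ for which the simple head $L(E)$ of the baby Verma module lies over a given restricted point \cite{Go}. The Euler element of $Z$ acts on $L(E)$ by
\begin{equation}\label{eq:euler}
\sum_{s \in \cS} a_s\,\bc(s)\,\frac{\chi_E(s)}{\chi_E(1)},
\end{equation}
where the $a_s$ are nonzero constants that depend only on the conjugacy class of $s$; see \cite{BR}.

\begin{prop}
The irreducible Coxeter groups and the groups $G(m,1,n)$, $m \ge 2$, have property \textup{(C)}.
\end{prop}

\begin{proof}
For $G(m,1,n)$ we apply Lemma \ref{lem:degree} to $f = \sum x_i^m$. Every nonzero flat contains a nonzero vector whose nonzero coordinates are $m$-th roots of unity, and $f$ is positive there.

Let $W$ be a Coxeter group. Choose real orthonormal coordinates $x_i$, with dual basis $y_i$, and put $f = \sum x_i^2$ and $g = \sum y_i^2$. If $-1 \in W$ then Lemma \ref{lem:degree} applies to $f$, because the flats are defined over $\mathbb{R}$. The remaining groups have type $A$, $D$, $I_2$ or $E_6$.

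Let $\psi$ be restricted and fixed by $\G^+$. The flows of $f$ and $g$ generate an action of $SL_2$ on $H$, whose diagonal torus gives the grading. So $\psi$ is fixed by a Borel subgroup. Since $X$ is affine, $\psi$ is fixed by $SL_2$. Thus
\[
P = \{ z \in Z : \{z,Z\} \subseteq \m_\psi \}
\]
is an $SL_2$-stable Poisson subalgebra containing $\C[\h]^W$. We must show that $P = Z$. Filter $H$ with $\h \oplus \h^*$ in degree one. By \cite{EG}, $\operatorname{gr} Z$ is the Poisson algebra $R = \C[\h \oplus \h^*]^W$. Its Poisson subalgebra $\operatorname{gr} P$ contains the $SL_2$-module generated by $\C[\h]^W$, that is, all polarizations.

\textit{Types $A$ and $I_2$.} Here the polarizations generate $R$ as an algebra, by Weyl's theorem and by \cite{Hu}. So $P = Z$.

\textit{Type $D_n$.} The equality $\operatorname{gr} P = R$ is due to Wallach \cite{Wa}; here is a proof. Let $R_0$ and $R_1$ be the even and odd parts of $\C[x,y]$, so that $R = S^n R_0 \oplus S^n R_1$. The algebra $S^n R_0$ is generated by the polarizations $p_\phi = \sum_i \phi(x_i,y_i)$, for $\phi \in R_0$. Let $N_j \subseteq S^n R_1$ be spanned by the symmetric products $u_1 \cdots u_j\, x^{n-j}$, with $u_i \in R_1$. Then $N_0$ is spanned by $x_1 \cdots x_n \in \C[\h]^W$. Every $u \in R_1$ equals $\{\phi,x\}$ for some $\phi \in R_0$, and
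\[
\{ p_\phi,\, u_1 \cdots u_j\, x^{n-j} \} \equiv (n-j)\, u_1 \cdots u_j\, u\, x^{n-j-1} \pmod{N_j}.
\]
By induction $\operatorname{gr} P$ contains $N_n = S^n R_1$. So $P = Z$.

\textit{Type $E_6$.} If $\bc = 0$ then $\psi$ is the origin of $(\h \oplus \h^*)/W$, which is cuspidal. Let $\bc \neq 0$. The bracket $\{f,g\}$ is a nonzero multiple of the Euler element, and it vanishes at $\psi$ because $f \in P$. By (\ref{eq:euler}), the characters in the family of $\psi$ vanish on reflections. There are five such characters, of degrees $10$, $20$, $60$, $80$ and $90$. Ciubotaru \cite{Ci} shows that they lie in a single family, and that $L(E) = E$ for the character of degree $10$. Every proper parabolic subgroup has index at least $27$. By the main theorem of \cite{Be}, a simple module of dimension $10$ must therefore lie over a cuspidal point. Hence $\psi$ is cuspidal.
\end{proof}

\subsection{}\label{thm:B} We now prove the first three parts of the second theorem. Below we use the fact that a family with one element corresponds to a smooth point of $X$ \cite{BST}.

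\begin{proof}[Proof of Theorem B(1)--(3)]
(1) A leaf is irreducible and, by Theorem A, a finite union of orbits. So one of these orbits is dense in it. For the dense orbit in $X$ we have $l = \dim \h$. If $d(b) = l$ then $W_b$ is trivial and $X_b^0$ is a point. So Proposition \ref{prop:multi} applies.

(2) Every parabolic subgroup of $W$ is again a product of Coxeter groups and groups $G(m,1,n)$. By Proposition \ref{prop:C} it has property (C). Let $O$ be an orbit of dimension $2l$. By Propositions \ref{prop:dim} and \ref{prop:restricted}, it contains a point $(\lambda,\psi)$ with $\dim \s = l$, where $\psi$ is restricted and fixed by $\G^+(W_b,\ft)$. So $\psi$ is cuspidal. By (\ref{eq:rank}) the leaf containing $O$ has dimension $2l$. Thus every orbit is open in its leaf. Since leaves are irreducible, each leaf is a single orbit.

(3) By Proposition \ref{prop:multi} and the proof of (2), it suffices to show that $X(W_b,\ft)$ has at most one cuspidal point when $W_b \neq W$. The irreducible factors of $W_b$ have type $A$, $B$, $D$, $I_2(5)$, $H_3$, $E_6$ or $E_7$. For the first four types the statement is part of the classification of cuspidal families by Bellamy and Thiel \cite{BT}.

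For the last three types it is clear when $\bc = 0$. When $\bc \neq 0$, the Euler element is a Poisson bracket and so vanishes at a cuspidal point. Hence a cuspidal family consists of characters that vanish on reflections. In type $E_6$ these form one family, as in (\ref{prop:C}). In types $H_3$ and $E_7$ there are exactly two such characters, of degree $4$ and $512$ respectively. A cuspidal family has at least two elements, so again there is at most one.
\end{proof}

\begin{cor}
Let $W$ be as in Theorem B(2). A simple $H$-module lies over a cuspidal point if and only if it is isomorphic to all its twists by $\G$.
\end{cor}

\begin{proof}
If the module is isomorphic to all its twists, then its support is fixed by $\G$, and so is a leaf. Conversely, let $\chi$ be cuspidal. The vector groups of (\ref{lem:orbits}) fix $\chi$, so they act on $H_\chi$. Being connected, they preserve each of its finitely many maximal ideals.
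\end{proof}

\subsection{} The following example proves Theorem B(4).

\begin{example}
Let $W = G_{16}$. This is the product of the binary icosahedral group with the scalars of order $5$. Its degrees are $20$ and $30$, its centre has order $10$, and its reflections have order $5$. Its irreducible representations have dimension at most $6$. Those of dimension $6$ are $S^5\h \otimes \det^j$, for $0 \le j \le 4$.

Put $E = S^5\h$. A reflection has eigenvalues $1$ and $\zeta$, where $\zeta$ has order $5$. So its trace on $E$ is $1 + \zeta + \dots + \zeta^5 = 1$. Let $\bc$ be generic and let $E'$ lie in the family of $E$. By (\ref{eq:euler}), $\chi_{E'}(s) = \chi_{E'}(1)/6$ for every reflection $s$. This number is an algebraic integer, so $\dim E' = 6$, and then $E' = E$. Thus $\{E\}$ is a family, and the corresponding point $\psi$ is smooth.

Let $\pm h_1$ and $\pm h_2$ be the weights of $\C^*$ on $T_\psi X$, with $h_1, h_2 > 0$. They are multiples of $10$, because the centre of $W$ acts trivially on $Z$. The local degree of $\Upsilon$ at $\psi$ is $(\dim E)^2 = 36$, by \cite{Go}. Since $\Upsilon$ is equivariant, this degree is also the ratio of the products of the weights, namely $(20 \cdot 30)^2/(h_1 h_2)^2$. So $h_1 h_2 = 100$ and $h_1 = h_2 = 10$.

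Every nonconstant homogeneous element of $\C[\h]^W$ or $\C[\h^*]^W$ has degree at least $20$ in absolute value. Its differential at $\psi$ is therefore zero. Hence $\G$ fixes $\psi$, although $\psi$ lies on the open leaf.
\end{example}

\end{document}
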